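\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Singular integral operators on the half-line]{A short proof of the weighted inequalities for singular integral operators on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chill and Kr\'ol showed that singular integral operators on the half-line, with causal operator-valued kernels subject to integral Dini conditions, are bounded on weighted rearrangement invariant Banach function spaces when the weight satisfies Sawyer's one-sided condition. We give a short, self-contained proof of this theorem in its full generality. The central step is an inclusion between level sets, obtained from the intermediate value theorem. No reverse H\"older inequality, $A_\infty$ theory, sharp maximal function, sparse family or Rubio de Francia iteration is used.
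\end{abstract}

\maketitle

\section{Motivation and description of the proof}

The singular integral operators which occur in the study of evolution equations act on functions of a time variable, have operator-valued kernels, and are causal: the output at time $t$ is determined by the input up to time $t$. Thanks to causality they are bounded for many more weights than those of Muckenhoupt, for instance for all decreasing ones. A general theorem of this kind is the main result of Chill \& Kr\'ol \cite[Theorem 4.3]{ChKr}. The purpose of this article is to give an elementary proof of it.

We begin by fixing the setting. Let $X$ and $Y$ be Banach spaces and $\R_+:=[0,\infty)$. Functions on $\R_+$ are always extended by zero to $\R$. We write $\cD$ for the space of bounded, measurable, $X$-valued functions with compact support in $(0,\infty)$. A {\em causal kernel} is a measurable function $K:\R_+\times\R_+\to\cL(X,Y)$ which vanishes for $t\le s$, and for which $K(t,\cdot)$ is locally integrable on $\R_+\setminus\{t\}$ for every $t$. A bounded linear operator $T:L^{p_0}(\R_+;X)\to L^{p_0}(\R_+;Y)$, where $p_0\in(1,\infty)$, is a {\em singular integral operator} with kernel $K$ if
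\begin{equation}\label{eq.rep}
Tf(t)=\int_{\R_+}K(t,s)f(s)\ud s\quad\text{for } f\in\cD \text{ and almost every } t\notin\supp f .
\end{equation}
For a causal kernel this implies
\begin{equation}\label{eq.causal}
Tf=T(f\chi_{(0,\tau)})\quad\text{almost everywhere on }(0,\tau)\qquad(f\in\cD,\ \tau>0).
\end{equation}
The regularity conditions of \cite{ChKr} are
\begin{equation}
[K]_{D_{1,+}}:=\sup_{s,h>0}\int_{s+2h}^\infty|K(t,s)-K(t,s+h)|\ud t<\infty \tag{$D_{1,+}$}
\end{equation}
and, for $r\in(1,\infty)$ and $r':=r/(r-1)$,
\begin{equation}
[K]_{D'_{r,+}}:=\sup_{t,h>0}\sum_{m=1}^\infty(2^mh)^{\frac1{r'}}\Big(\int_{J_m(t,h)}|K(t,s)-K(t-h,s)|^r\ud s\Big)^{\frac1r}<\infty . \tag{$D'_{r,+}$}
\end{equation}
Here $|\cdot|$ is the operator norm and $J_m(t,h):=\{s>0:2^mh<t-s\le2^{m+1}h\}$. The relevant maximal operators are
\[
Mf(t):=\sup_{h>0}\frac1h\int_{t-h}^t|f|\ud s\qquad\text{and}\qquad M_qf:=\big(M(|f|^q)\big)^{1/q}\quad(q>1).
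\]

On the line, the weights for which $M$ is bounded on $L^p_w$ were identified by Sawyer \cite{Sw86}; see also Mart\'in-Reyes \cite{MR93}. Aimar, Forzani \& Mart\'in-Reyes \cite{AFM97} showed that one-sided Calder\'on-Zygmund operators of convolution type are bounded for the same weights, and Lorente, Riveros \& de la Torre \cite{LRT05} proved one-sided versions of the inequality of Coifman \cite{CoFe74} for rougher convolution kernels.

The theorem of Chill \& Kr\'ol, restated as Theorem \ref{thm.main} below, assumes $(D_{1,+})$ and all the conditions $(D'_{r,+})$. It asserts that $T$ is bounded on $\E_w$ whenever $\E$ is a rearrangement invariant space with Boyd indices $p_\E,q_\E\in(1,\infty)$ and $w$ satisfies Sawyer's condition with exponent $p_\E$ on the half-line. Their proof (we refer throughout to the arXiv version of \cite{ChKr}) carries over to the half-line the one-sided reverse H\"older inequality \cite{MR93}, the one-sided $A_\infty$ theory \cite{MPT93} and the one-sided Fefferman-Stein inequality \cite{MT94}. It keeps all constants uniform over families of weights, establishes a Lorentz-Shimogaki theorem, and ends with Rubio de Francia's algorithm and duality.

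Very recently, Lerner \cite{Le26}, by a one-sided sparse domination, and Wu \& Xie \cite{WX26}, by dyadic testing, found the sharp dependence of the $L^p_w$-norm on the weight. Their kernels are scalar and satisfy pointwise size and Dini estimates on the line, so that their theorems do not include the one considered here. We make no attempt at sharp constants.

\medskip

In the present article the machinery of \cite{ChKr} is replaced by one observation. Put $u:=|Tf|_Y$. Then for all $\lambda,\delta>0$, up to a null set,
\begin{equation}\label{eq.idea}
\{u>\lambda\}\subseteq\{C\,M_qf>\delta\}\cup\big\{M\chi_{\{\lambda<u\le\lambda+\delta\}}\ge\tfrac14\big\}.
\end{equation}
The reason is that almost every point of $\{u>\lambda\}$ is the right endpoint of an interval exactly half of which lies in $\{u>\lambda\}$. If $u$ oscillates little on that interval, then it must be close to $\lambda$ on a good part of it. The last set in \eqref{eq.idea} is controlled by the weighted bound for $M$, and the thin layer $\{\lambda<u\le\lambda+\delta\}$ contributes little after integration in $\lambda$. This gives Coifman's inequality directly. Since the weight is never changed, a single interpolation then finishes the proof.

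We have not found \eqref{eq.idea} in the literature, but it has close relatives. These are the good-$\lambda$ inequalities \cite{CoFe74,MT94}, their rearranged form due to Bagby \& Kurtz \cite{BK86}, and Str\"omberg's measurement of oscillation outside a small exceptional set \cite{St79}; for a one-sided use of the latter see \cite{VR14}. The property of the weight which we combine with \eqref{eq.idea} is a Tauberian condition of the type studied by Hagelstein, Parissis \& Saari \cite{HPS18}.

The remaining steps are adaptations of known arguments, and we give them in full. Lemma \ref{lem.lerner} is a one-sided form of a pointwise estimate of Lerner \cite{Le08}; compare Mart\'in-Reyes \& de la Torre \cite{MT15}. Lemma \ref{lem.open} is a one-sided form of a truncation argument of Keith and Zhong, which is related to Lewis \cite{Lw93} and is presented by Kinnunen, Lehrb\"ack, V\"ah\"akangas \& Yang \cite{KLVY25}. In our situation it needs no Whitney covering. The unweighted Lemmas \ref{lem.weak} and \ref{lem.osc} follow Benedek, Calder\'on \& Panzone \cite{BCP62} and Rubio de Francia, Ruiz \& Torrea \cite{RRT86}, as does \cite{ChKr}. The interpolation argument is Boyd's \cite{Bo69}.

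Apart from elementary facts on rearrangements and function norms, the proof quotes only Lebesgue's differentiation theorem and the Hardy-Littlewood theorem. The latter says that the uncentred maximal operator on an open interval is of weak type $(1,1)$ and bounded on $L^p$ for $p>1$, with constants independent of the interval.

Section \ref{sec.max} deals with the operator $M$, Section \ref{sec.coifman} with Coifman's inequality, and Section \ref{sec.ri} with the main theorem. Section \ref{sec.appl} recalls how the theorem applies to maximal regularity.

\section{Sawyer's condition on the half-line}\label{sec.max}

A {\em weight} is a measurable function $w$ on $\R_+$ with $0<w<\infty$ almost everywhere. We write $w(S):=\int_Sw\ud t$, and $w(a,b)$ if $S=(a,b)$.

\begin{definition}
Let $1<p<\infty$. A weight $w$ belongs to $A_p^-(\R_+)$ if, with $\sigma:=w^{1-p'}$,
\[
[w]:=\sup_{0\le a<b<c}\frac{w(b,c)\,\sigma(a,b)^{p-1}}{(c-a)^p}<\infty .
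\]
\end{definition}

In this case $w$ and $\sigma$ are integrable on compact subsets of $(0,\infty)$. The weight $w$ need not be integrable near $0$. The following theorem contains all that we need to know about these weights.

\begin{theorem}\label{thm.max}
Let $1<p<\infty$ and $w\in A_p^-(\R_+)$. Then $M$ is bounded on $L^p_w(\R_+)$, and also on $L^{p_*}_w(\R_+)$ for some $p_*\in(1,p)$.
\end{theorem}

The two assertions are proved in the two lemmas below.

\begin{lemma}\label{lem.lerner}
If $w\in A_p^-(\R_+)$, then there is a constant $B$ such that
\begin{equation}\label{eq.B}
\int_{\R_+}(Mf)^pw\ud t\le B\int_{\R_+}|f|^pw\ud t\qquad(f\in L^p_w(\R_+)).
\end{equation}
\end{lemma}

\begin{proof}
For $v\in\{w,\sigma\}$ let $N_vg(t):=\sup_{I\ni t}v(I)^{-1}\int_I|g|v\ud s$, where $I$ runs over the nondegenerate compact intervals in $(0,\infty)$. The substitution $x=\int_1^tv\ud s$ turns $N_v$ into the uncentred Hardy-Littlewood operator on an open interval. Hence $N_v$ is bounded on $L^\rho_v$ for every $\rho>1$.

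Let $0\le f\in L^p_w$, and put $G:=N_\sigma(f/\sigma)$ and $H:=N_w(G^{p-1}/w)$. Fix $0<a<t$ and let $m:=\sigma(a,t)^{-1}\int_a^tf\ud s$, so that $G\ge m$ on $[a,t]$. For $0<h\le(t-a)/2$ we have
\[
m^{p-1}\le\frac{w(t-h,t)}{h}\,H(t)\qquad\text{and}\qquad\sigma(t-2h,t-h)^{p-1}\le\frac{[w](2h)^p}{w(t-h,t)} .
\]
Multiplying these inequalities gives
\[
m\,\sigma(t-2h,t-h)\le h\,\big(2^p[w]H(t)\big)^{1/(p-1)} .
\]
We sum over $h=2^{-k}(t-a)$, $k\ge1$. The left-hand sides add up to $\int_a^tf\ud s$, and the numbers $h$ add up to $t-a$. Therefore $Mf\le(2^p[w]H)^{1/(p-1)}$, and
\[
\int(Mf)^pw\le C\int H^{p'}w\le C\int G^p\sigma\le C\int f^p\sigma^{1-p}=C\int f^pw .\qedhere
\]
\end{proof}

For $\tau>0$ let $\mu_\tau$ be the measure $w\chi_{(0,\tau)}\ud t$. Since $Mf=M(f\chi_{(0,\tau)})$ on $(0,\tau)$, inequality \eqref{eq.B} implies
\begin{equation}\label{eq.Bloc}
\int(Mf)^p\ud\mu_\tau\le B\int|f|^p\ud\mu_\tau .
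\end{equation}
The advantage of $\mu_\tau$ is that it is finite on every set which stays away from $0$.

Note also that if $f$ is bounded with compact support in $(0,\infty)$, then $Mf$ is bounded and lower semicontinuous, vanishes near $0$, and tends to $0$ at infinity. Moreover, $|f|\le Mf$ almost everywhere.

\begin{lemma}\label{lem.open}
Let $w\in A_p^-(\R_+)$, let $B$ be as in \eqref{eq.B}, and set $\eps:=\min\{\frac{p-1}2,\frac1{2B}\}$. Then $M$ is bounded on $L^{p-\eps}_w(\R_+)$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $f\ge0$ is bounded with compact support in $(0,\infty)$. For $\lambda>0$ consider the open set $\Omega:=\{Mf>\lambda\}$, and let $f_\lambda$ be equal to $\lambda$ on $\Omega$ and to $f$ elsewhere.

Let $t\notin\Omega$ and $s<t$. Each component $(a,b)$ of $\Omega\cap(s,t)$ has $b\notin\Omega$, so that $\int_a^bf\le\lambda(b-a)$. Thus $\int_s^tf\le\int_s^tf_\lambda$, which shows that $Mf\le Mf_\lambda$ outside $\Omega$. Applying \eqref{eq.Bloc} to $f_\lambda$, and using $f\le Mf$, we get
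\[
\int_{\{Mf\le\lambda\}}(Mf)^p\ud\mu_\tau\le B\int_{\{f\le\lambda\}}f^p\ud\mu_\tau+B\lambda^p\mu_\tau(\{Mf>\lambda\}).
\]
Integration over $(0,\infty)$ against $\eps\lambda^{-1-\eps}\ud\lambda$ yields
\[
\int(Mf)^{p-\eps}\ud\mu_\tau\le B\int f^{p-\eps}\ud\mu_\tau+\frac{B\eps}{p-\eps}\int(Mf)^{p-\eps}\ud\mu_\tau .
\]
The last integral is finite and its coefficient is at most $\frac12$. We move it to the left and let $\tau\to\infty$.
\end{proof}

\section{A Coifman type inequality}\label{sec.coifman}

In this section $q\in(1,\infty)$ is fixed, and $T$ is a singular integral operator whose kernel is causal and satisfies $(D_{1,+})$ and $(D'_{r,+})$ for $r=q'$.

\begin{theorem}\label{thm.coifman}
Let $w\in A_p^-(\R_+)$ for some $p\in(1,\infty)$, and let $0<\rho<\infty$. Then there is a constant $C$ such that
\[
\int_{\R_+}|Tf|_Y^\rho\,w\ud t\le C\int_{\R_+}(M_qf)^\rho\,w\ud t\qquad(f\in\cD).
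\]
\end{theorem}

The proof rests on three lemmas, none of which involves a weight. The first two are classical in nature, and the third is the inclusion \eqref{eq.idea}.

\begin{lemma}\label{lem.weak}
There is a constant $C_1$, independent of $q$, such that
\[
|\{|Tf|_Y>\lambda\}|\le C_1\lambda^{-1}\|f\|_{L^1}\qquad(f\in\cD,\ \lambda>0).
\]
\end{lemma}

\begin{proof}
Let $(a_j,b_j)$ be the components of $\Omega:=\{Mf>\lambda\}$. Let $g$ be equal to $f$ outside $\Omega$, and to the mean of $f$ over $(a_j,b_j)$ on $(a_j,b_j)$. Since $b_j\notin\Omega$, we have $|g|_X\le\lambda$ almost everywhere. Also $\|g\|_{L^1}\le\|f\|_{L^1}$, and hence
\[
|\{|Tg|_Y>\lambda/2\}|\le(2\|T\|/\lambda)^{p_0}\|g\|_{L^{p_0}}^{p_0}\le(2\|T\|)^{p_0}\lambda^{-1}\|f\|_{L^1}.
\]
The functions $f_j:=(f-g)\chi_{(a_j,b_j)}\in\cD$ have mean zero, and $\sum_jf_j=f-g$ in $L^{p_0}$. By \eqref{eq.causal}, $Tf_j$ vanishes to the left of $a_j$. For almost every $t>2b_j-a_j$,
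\[
Tf_j(t)=\int_{a_j}^{b_j}\big(K(t,s)-K(t,b_j)\big)f_j(s)\ud s .
\]
Put $\Omega^*:=\bigcup_j(a_j,2b_j-a_j)$. Condition $(D_{1,+})$, with $h=b_j-s$, gives
\[
\int_{\R_+\setminus\Omega^*}|T(f-g)|_Y\ud t\le[K]_{D_{1,+}}\sum_j\|f_j\|_{L^1}\le2[K]_{D_{1,+}}\|f\|_{L^1}.
\]
Since $|\Omega^*|\le2|\Omega|\le C\lambda^{-1}\|f\|_{L^1}$, Chebyshev's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem.osc}
Put $C_2:=8C_1+2[K]_{D'_{q',+}}$. For all $f\in\cD$ and $t,h>0$ there is $y\in Y$ such that
\[
\big|\{x\in(t-h,t):|Tf(x)-y|_Y>C_2M_qf(t)\}\big|\le h/4 .
\]
\end{lemma}

\begin{proof}
Let $f_1:=f\chi_{(t-2h,t)}$ and $f_2:=f\chi_{(0,t-2h)}$. By \eqref{eq.causal}, $Tf=Tf_1+Tf_2$ almost everywhere on $(t-h,t)$. Since $\|f_1\|_{L^1}\le2hM_qf(t)$, Lemma \ref{lem.weak} shows that $|Tf_1|_Y\le8C_1M_qf(t)$ outside a set of measure at most $h/4$.

If $t\le2h$, then $f_2=0$ and we take $y:=0$. Otherwise we take $y:=\int K(t,s)f_2(s)\ud s$. For $0<k<h$ the sets $J_m(t,k)$ cover $(0,t-2h)$, and $\int_{J_m(t,k)}|f|_X^q\le2^{m+1}k\,M_qf(t)^q$. By \eqref{eq.rep} and H\"older's inequality, for almost every such $k$,
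\begin{align*}
|Tf_2(t-k)-y|_Y&\le\sum_{m=1}^\infty\Big(\int_{J_m(t,k)}|K(t-k,s)-K(t,s)|^{q'}\ud s\Big)^{\frac1{q'}}(2^{m+1}k)^{\frac1q}M_qf(t)\\
&\le2[K]_{D'_{q',+}}M_qf(t).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem.key}
Let $f\in\cD$, $u:=|Tf|_Y$, $\lambda,\delta>0$ and $F:=\{\lambda<u\le\lambda+\delta\}$. Then, up to a null set,
\[
\{u>\lambda\}\subseteq\{2C_2M_qf>\delta\}\cup\{M\chi_F\ge\tfrac14\}.
\]
\end{lemma}

\begin{proof}
Let $t>0$ be a point of density of $S:=\{u>\lambda\}$ with $2C_2M_qf(t)\le\delta$. The function $h\mapsto|S\cap(t-h,t)|/h$ is continuous and tends to $1$ as $h\to0$. It is at most $\frac12$ at $h=2t$, because $S\subseteq\R_+$. Hence there is an interval $I=(t-h,t)$ with
\[
|I\cap S|=|I\setminus S|=h/2 .
\]
By Lemma \ref{lem.osc} there are $y\in Y$ and a set $Z$ with $|Z|\le h/4$ such that $|Tf-y|_Y\le\delta/2$ on $I\setminus Z$. So any two values of $u$ on $I\setminus Z$ differ by at most $\delta$. Since $|I\setminus S|>|Z|$, one of these values is at most $\lambda$, and thus $u\le\lambda+\delta$ on $I\setminus Z$. Consequently $F$ contains $(I\cap S)\setminus Z$, a set of measure at least $h/4$. This proves that $M\chi_F(t)\ge\frac14$.
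\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.coifman}]
Let $B$ be the constant in \eqref{eq.B}, and put $\eta:=(2\cdot4^pB\rho)^{-1}$. Fix $f\in\cD$ and $\tau>0$, and let $u:=|Tf|_Y$. By \eqref{eq.causal}, $u$ vanishes near $0$. Therefore the function $d(\lambda):=\mu_\tau(\{u>\lambda\})$ is bounded, and
\[
\Lambda(N):=\int_0^N\rho\lambda^{\rho-1}d(\lambda)\ud\lambda
\]
is finite for every $N>0$.

By \eqref{eq.Bloc} we have $\mu_\tau(\{M\chi_F\ge\frac14\})\le4^pB\mu_\tau(F)$ for every measurable set $F$. Thus Lemma \ref{lem.key}, with $\delta=\eta\lambda$, gives
\[
d(\lambda)\le w(\{2C_2M_qf>\eta\lambda\})+4^pB\big(d(\lambda)-d((1+\eta)\lambda)\big).
\]
We integrate over $(0,N)$ against $\rho\lambda^{\rho-1}\ud\lambda$. The difference in the last bracket contributes
\[
\Lambda(N)-(1+\eta)^{-\rho}\Lambda((1+\eta)N)\le\big(1-(1+\eta)^{-\rho}\big)\Lambda(N)\le\rho\eta\,\Lambda(N).
\]
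By the choice of $\eta$ it follows that
\[
\Lambda(N)\le\Big(\frac{2C_2}{\eta}\Big)^\rho\int_{\R_+}(M_qf)^\rho w\ud t+\frac12\Lambda(N).
\]
Subtract $\frac12\Lambda(N)$, and let $N\to\infty$ and $\tau\to\infty$.
\end{proof}

\section{Weighted rearrangement invariant spaces}\label{sec.ri}

Let $\E$ be a rearrangement invariant Banach function space over $(\R_+,\mathrm{d}t)$ in the sense of Bennett \& Sharpley \cite{BS88}. With $D_s\varphi:=\varphi(\cdot/s)$, its Boyd indices are
\[
p_\E:=\lim_{s\to\infty}\frac{\log s}{\log\|D_s\|_{\cL(\E)}}\qquad\text{and}\qquad q_\E:=\lim_{s\to0+}\frac{\log s}{\log\|D_s\|_{\cL(\E)}} ,
\]
and $p_\E\le q_\E$. Given a weight $w$ and a measurable function $f$ with values in a Banach space, let
\[
f^*(x):=\inf\{\lambda\ge0:w(\{|f|>\lambda\})\le x\}\qquad(x>0).
\]
The space $\E_w(\R_+;X)$ consists of the measurable $f:\R_+\to X$ for which $\|f\|_{\E_w}:=\|f^*\|_\E$ is finite. We use the following standard properties \cite[Chapter 2, Section 1]{BS88}:
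\begin{gather*}
w(\{|f|>f^*(x)\})\le x,\qquad(f+g)^*(x)\le f^*(x/2)+g^*(x/2),\\
x^{1/\rho}f^*(x)\le\|f^*\|_{L^\rho}=\|f\|_{L^\rho_w}.
\end{gather*}

The space $\cD$ need not be dense in $\E_w(\R_+;X)$, so we specify the extension of $T$ in advance. Let $L^1_{loc}$ be the space of $X$-valued functions which are integrable on every interval $(0,\tau)$. If the kernel of $T$ is causal and satisfies $(D_{1,+})$, then \eqref{eq.causal} and Lemma \ref{lem.weak} give
\[
|\{t<\tau:|Tf(t)|_Y>\lambda\}|\le C_1\lambda^{-1}\int_0^\tau|f|_X\ud t\qquad(f\in\cD).
\]
For $f\in L^1_{loc}$, the truncations
\begin{equation}\label{eq.trunc}
f_n:=f\chi_{\{t\,:\,1/n<t<n,\ |f(t)|_X\le n\}}\in\cD
\end{equation}
converge to $f$ in $L^1_{loc}$. Hence $T|_\cD$ has a unique linear extension to $L^1_{loc}$ which is continuous when the range carries the topology of convergence in measure on bounded intervals. If $f\in L^{p_0}$, then $f_n\to f$ in $L^{p_0}$, so the extension agrees with the given operator on $L^{p_0}$. We denote it by $T$ again.

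\begin{theorem}[Chill \& Kr\'ol]\label{thm.main}
Let $T$ be a singular integral operator whose kernel is causal and satisfies $(D_{1,+})$ and $(D'_{r,+})$ for all $r\in(1,\infty)$. Let $\E$ be a rearrangement invariant Banach function space with $p_\E,q_\E\in(1,\infty)$, and let $w\in A^-_{p_\E}(\R_+)$. Then $\E_w(\R_+;X)\subseteq L^1_{loc}$, and $T$ is bounded from $\E_w(\R_+;X)$ into $\E_w(\R_+;Y)$.
\end{theorem}

\begin{proof}
{\em Weighted Lebesgue spaces.} By Theorem \ref{thm.max}, $M$ is bounded on $L^{p_*}_w$ for some $p_*\in(1,p_\E)$. Let $p_*<\rho<\infty$ and $q:=\rho/p_*$. Every $f\in L^\rho_w(\R_+;X)$ satisfies
\[
\int(M_qf)^\rho w=\int\big(M(|f|_X^q)\big)^{p_*}w\le C\int|f|_X^\rho\,w .
\]
In particular $Mf\le M_qf<\infty$ almost everywhere, and so $f\in L^1_{loc}$. We apply Theorem \ref{thm.coifman} to the truncations \eqref{eq.trunc}. A subsequence of $(Tf_n)$ converges to $Tf$ almost everywhere, and Fatou's lemma yields
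\begin{equation}\label{eq.Lp}
\|Tf\|_{L^\rho_w}\le C_\rho\|f\|_{L^\rho_w}\qquad(p_*<\rho<\infty).
\end{equation}

{\em Interpolation.} Choose exponents with $p_*<p_1<p_\E\le q_\E<p_2<\infty$. Put $c_k:=2^{k/p_1}$ for $k<0$ and $c_k:=2^{k/p_2}$ for $k\ge0$. By the definition of the Boyd indices and the root test,
\[
\kappa:=\sum_{k\in\ZZ}c_k\|D_{2^{-k}}\|_{\cL(\E)}<\infty .
\]
Let $f\in\E_w(\R_+;X)$. The function $\Phi(x):=\sum_{k\in\ZZ}c_kf^*(2^kx)$ satisfies $\|\Phi\|_\E\le\kappa\|f\|_{\E_w}$. Being nonincreasing, it is therefore finite for every $x>0$.

Fix $x>0$ and write $f=g_1+g_2$ with $g_1:=f\chi_{\{|f|_X>f^*(x)\}}$. Then $g_1^*\le f^*\chi_{(0,x)}$ and $g_2^*\le\min\{f^*,f^*(x)\}$. On the interval $[2^kx,2^{k+1}x)$, which has length $2^kx$, we have $f^*\le f^*(2^kx)$. By Minkowski's inequality,
\begin{align*}
x^{-1/p_1}\|g_1\|_{L^{p_1}_w}&\le\sum_{k<0}c_kf^*(2^kx),\\
x^{-1/p_2}\|g_2\|_{L^{p_2}_w}&\le f^*(x)+\sum_{k\ge0}c_kf^*(2^kx).
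\end{align*}
Thus $g_i\in L^{p_i}_w\subseteq L^1_{loc}$ for $i=1,2$, and so $f\in L^1_{loc}$. By \eqref{eq.Lp},
\[
(Tf)^*(x)\le\sum_{i=1}^2(Tg_i)^*(x/2)\le\sum_{i=1}^2(2/x)^{1/p_i}\,C_{p_i}\|g_i\|_{L^{p_i}_w}\le C\,\Phi(x),
\]
where $C$ depends neither on $x$ nor on $f$. Taking the norm in $\E$ gives $\|Tf\|_{\E_w}\le C\kappa\|f\|_{\E_w}$.
\end{proof}

The same proof gives a local version, which contains \cite[Corollary 4.4]{ChKr}. We say that $(D_{1,+})$ and $(D'_{r,+})$ hold {\em locally} if, for each $\tau>0$, they hold with the variable $t$ restricted to $(0,\tau)$. The space $\E_{w,loc}(\R_+;X)$ consists of all $f$ such that $f\chi_{(0,\tau)}\in\E_w(\R_+;X)$ for every $\tau>0$.

\begin{corollary}\label{cor.local}
Let $T:L^{p_0}_{loc}(\R_+;X)\to L^{p_0}_{loc}(\R_+;Y)$ be continuous and linear. Assume that it satisfies \eqref{eq.rep} with a causal kernel for which $(D_{1,+})$ and all $(D'_{r,+})$, $1<r<\infty$, hold locally. For $\E$ and $w$ as in Theorem \ref{thm.main}, $T$ extrapolates to a continuous operator from $\E_{w,loc}(\R_+;X)$ into $\E_{w,loc}(\R_+;Y)$.
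\end{corollary}

\begin{proof}
The operator $T_\tau:=\chi_{(0,\tau)}T$ is bounded on $L^{p_0}$, and its kernel satisfies $(D_{1,+})$. The conditions $(D'_{r,+})$ were used only in the proof of Lemma \ref{lem.key}, through Lemma \ref{lem.osc}, at points $t$ of $\{u>\lambda\}$. For $T_\tau$ these points lie in $(0,\tau)$. Hence the conclusion of Theorem \ref{thm.main} holds for $T_\tau$. The identities $T_\tau f=T_\tau(f\chi_{(0,\tau)})$ and $T_\tau f=\chi_{(0,\tau)}T_{\tau'}f$, $\tau<\tau'$, pass from $\cD$ to $L^1_{loc}$ by continuity, and the claim follows.
\end{proof}

\section{Application to maximal regularity}\label{sec.appl}

We recall the simplest application from \cite{ChKr}. Let $-A$ generate an analytic $C_0$-semigroup on $X$, and let $u(t)=\int_0^te^{-(t-s)A}f(s)\ud s$ be the mild solution of
\begin{equation}\label{eq.cp}
\dot u+Au=f\ \text{ on }\R_+,\qquad u(0)=0 .
\end{equation}
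This problem has {\em $\E_w$-maximal regularity} if, for every $f\in\E_{w,loc}(\R_+;X)$, one has $u\in W^{1,1}_{loc}(\R_+;X)$ and $\dot u,Au\in\E_{w,loc}(\R_+;X)$.

\begin{theorem}[Chill \& Kr\'ol]
If \eqref{eq.cp} has $L^{p_0}$-maximal regularity for some $p_0\in(1,\infty)$, then it has $\E_w$-maximal regularity for all $\E$ and $w$ as in Theorem \ref{thm.main}.
\end{theorem}

\begin{proof}
By the closed graph theorem, $Tf:=Au$ is continuous on $L^{p_0}_{loc}$. It satisfies \eqref{eq.rep} with $K(t,s)=Ae^{-(t-s)A}$ for $t>s$. Analyticity gives $|A^2e^{-tA}|\le C_\tau t^{-2}$ for $0<t<\tau$. So the differences in $(D_{1,+})$ and $(D'_{r,+})$ are at most $4C_\tau h(t-s)^{-2}$ when $t<\tau$, and Corollary \ref{cor.local} applies.

Let $f\in\E_{w,loc}$, and let $u_n$ be the solutions for the truncations \eqref{eq.trunc}. Then $u_n\to u$ locally uniformly, and $Au_n\to Tf$ in measure on bounded intervals. Since $A$ is closed, $Au=Tf\in\E_{w,loc}\subseteq L^1_{loc}$. The identity $u(t)+A\int_0^tu=\int_0^tf$ for mild solutions now shows that $u\in W^{1,1}_{loc}$ and $\dot u=f-Au$.
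\end{proof}

For nonautonomous, second order and Volterra equations, the corresponding kernels are discussed in \cite[Section 5]{ChKr}.

\end{document}
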